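\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{The bispectral problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\hf}{\tfrac12}
\newcommand{\Span}{\mathrm{Span}}

\begin{document}

\title[Adding bound states one at a time]{Adding bound states to the Askey-Wilson operator, one at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33D45, 39A13, 39A70}

\begin{abstract}
Haine and Iliev proved that, for special values of the parameters, bound states of arbitrary weight can be added to the doubly infinite Askey-Wilson recurrence operator without destroying its bispectrality. The new operator has a two-dimensional space of eigenfunctions that also satisfy a $q$-difference equation in the spectral variable. We give a short proof by induction on the number of bound states. The inductive step rests on an identity between two three-term operators. No determinant formulas and no transformations of basic hypergeometric series are needed. The only results we import are the recurrence relation and the $q$-difference equation of the Askey-Wilson polynomials.
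\end{abstract}

\maketitle

\section{Introduction}\label{se1}

In 1929, Bochner \cite{Bo} determined the polynomial sequences that diagonalize a second-order differential operator. Nine years later, Krall \cite{Kr} asked which orthogonal polynomials diagonalize an operator of higher order. After the work of Duistermaat and Gr\"unbaum \cite{DG}, it became clear that the natural tool for this question is the Darboux transformation, in which one factors the recurrence operator and exchanges the factors. It was applied to the Laguerre recurrence in \cite{GHH} and to the Jacobi recurrence in \cite{GY}. For the classification problem, see the recent preprint \cite{CS}.

For $q$-difference operators, the role of the classical families is played by the Askey-Wilson polynomials \cite{AW}, \cite{GH1}. Gr\"unbaum and Haine \cite{GH2} proposed the following doubly infinite form of Krall's question. We write $x=x(z)=z+z^{-1}$.

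\begin{problem}
Find the tridiagonal matrices $L$, indexed by $n\in\Z$, for which there are a $q$-difference operator $B$ in $z$, a nonconstant function $\theta(n)$ and nonzero functions $\Psi(n,z)$ such that
\begin{equation}\label{1.1}
L\Psi=x(z)\Psi,\qquad B\Psi=\theta(n)\Psi.
\end{equation}
\end{problem}

The basic solutions are the \emph{associated Askey-Wilson matrices}. They depend on four parameters $a,b,c,d$, and arise when $n$ is replaced by $\gamma=n+\varepsilon$ in the recurrence of the polynomials. Suppose that two of the four parameters, call them $e$ and $e'$, satisfy
\begin{equation}\label{1.2}
e^2=q^{l},\qquad e'=eq^{\alpha},\qquad\text{with integers } l,\alpha\geq1.
\end{equation}
Let $X$ be the set of all the points
\begin{equation}\label{1.3}
x(eq^k),\qquad 0\leq k\leq\alpha-1,
\end{equation}
that come from such pairs. The theorem of Haine and Iliev \cite{HI} says that Darboux transformations at distinct points of $X$, each with its free parameter, lead again to a solution of the problem, with a \emph{two-dimensional} space of functions $\Psi$. Their Theorem 6.2 concerns the pair $(e,e')=(d,a)$. Their Corollary 6.6 uses $(d,a)$ and $(c,b)$ together, with $d>0>c$, and so places bound states on both sides of the continuous spectrum. Our aim is a simple proof of both statements, which we obtain at once in Theorem \ref{th5.2}.

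The proof in \cite{HI} performs all the Darboux transformations simultaneously, by means of a Casorati determinant. Following \cite{GY}, it describes the operators that are invariant under a certain reflection as fractions in the algebra generated by the recurrence operator and the eigenvalue. The general theory of \cite{BHY}, \cite{KR} can then be applied. The eigenfunctions are the ${}_8\phi_7$ series of Ismail and Rahman \cite{IR}. Their symmetry is checked with the transformations of Watson and Sears, and contiguous relations are used to make the number of steps even.

Iliev \cite{I} later gave a second derivation for the polynomial case, based on a discrete form of a Wronskian lemma of Reach \cite{Re}. It yields finer information, namely an explicit algebra of eigenvalues containing elements of low degree. It also works with the full determinant, and it distinguishes cases according to the size of that determinant.

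We take one step at a time instead. The property that survives a step is that \emph{the eigenvalues $\theta$ include a nonzero ideal} in the ring of reflection-invariant Laurent polynomials. The reason is the following. Let $L-\xi=PQ$, where $Q$ annihilates $\psi$. If $\theta$ is the product of two neighbouring values of a function $f$, then $P\theta Q$ and $fLf$ have the same off-diagonal entries, and therefore
\begin{equation}\label{1.4}
P\theta Q=fLf-\frac{f\,L[f\psi]}{\psi}.
\end{equation}
Square brackets denote the application of an operator to a function. When $f$ lies in the ideal and clears one fixed denominator, the last term lies in the ideal too. The right-hand side then acts on $\Psi$ as an operator in $z$, and it remains only to cancel $P$.

Section \ref{se2} constructs two solutions of \eqref{1.1} for the Askey-Wilson operator itself. Their existence is known from \cite{GH2} and \cite{HI}. We deduce it from the polynomial case, using the familiar expansion in asymptotically free solutions, for which see \cite{KS}.

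Section \ref{se3} contains the inductive step, and several of its ingredients are borrowed. The reflection comes from \cite{GY} and \cite{HI}, and factors with half-integer shifts are used as in \cite{OS}. The idea of reading off the new spectral equation from $P\theta Q$ appears in work on exceptional polynomials by G\'omez-Ullate, Kasman, Kuijlaars and Milson \cite{GKKM} and by Odake \cite{O}. To cancel $P$ we use a $q$-form of the ad-condition of \cite{DG}; compare \cite{GH1}. Our contribution is the use of \eqref{1.4} to run an induction on ideals.

Section \ref{se4} finds the eigenfunctions at the points of $X$. They are known \cite{HI}, and conjugation was used to obtain such functions in \cite{OS} and \cite[Section 4]{I}. The underlying symmetry is the $D_4$ symmetry of \cite{Ru}; see also \cite{DK}. We need only their qualitative form, which we derive directly. Section \ref{se5} assembles the proof.

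The induction does not aim at operators of the lowest order, and it does not replace the explicit formulas of \cite{HI} or the refinements of \cite{I}. In the simplest example, however, the same identity gives an operator of order four in a few lines. This is shown in Section \ref{se6}.

\section{Askey-Wilson functions from Askey-Wilson polynomials}\label{se2}

We fix $0<q<1$ and nonzero complex numbers $a,b,c,d$. As usual, $(y;q)_k=\prod_{0\leq j<k}(1-yq^j)$, and a symbol with several arguments stands for a product. The operator $E^h$ replaces $\gamma$ by $\gamma+h$, and $D_z$ replaces $z$ by $qz$. A \emph{$q$-difference operator} is a finite sum $\sum_j b_j(z)D_z^j$ with rational coefficients that do not depend on $\gamma$. The variable $z$ ranges over
\begin{equation*}
\Omega=\{z\in\C\setminus\{0\}:\ z^2\notin q^{\Z}\}.
\end{equation*}
Since powers $z^\gamma$ occur, functions of $z$ are understood as functions of $\log z$.

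The two Askey-Wilson operators are
\begin{align}
L=L_{a,b,c,d}&=A_\gamma(E-1)+C_\gamma(E^{-1}-1)+x(a),\label{2.1}\\
B&=v(z)(D_z-1)+v(1/z)(D_z^{-1}-1),\label{2.2}
\end{align}
where
\begin{equation}\label{2.3}
\begin{aligned}
A_\gamma&=\frac{(1-abq^{\gamma})(1-acq^{\gamma})(1-adq^{\gamma})(1-abcdq^{\gamma-1})}
{a(1-abcdq^{2\gamma-1})(1-abcdq^{2\gamma})},\\
C_\gamma&=\frac{a(1-q^{\gamma})(1-bcq^{\gamma-1})(1-bdq^{\gamma-1})(1-cdq^{\gamma-1})}
{(1-abcdq^{2\gamma-2})(1-abcdq^{2\gamma-1})},
\end{aligned}
\end{equation}
and
\begin{equation*}
v(z)=\frac{(1-az)(1-bz)(1-cz)(1-dz)}{(1-z^2)(1-qz^2)}.
\end{equation*}
We call $\varepsilon\in\C$ \emph{regular} if no factor in \eqref{2.3} vanishes for $\gamma\in\varepsilon+\Z$. The restriction of $L$ to this lattice is the associated Askey-Wilson matrix. The equations to be solved are
\begin{equation}\label{2.4}
L\Psi=x\Psi,\qquad B\Psi=\Lambda_\gamma\Psi,\qquad
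\Lambda_\gamma=(q^{-\gamma}-1)(1-abcdq^{\gamma-1}).
\end{equation}

We use the following classical fact; see \cite{AW} or \cite[Section 14.1]{KLS}. Choose $n_0\geq 1$ so that no factor in \eqref{2.3} vanishes at an integer $\gamma\geq n_0$. Then the polynomials
\begin{equation*}
p_n(z)=\sum_{k=0}^n\frac{(q^{-n},abcdq^{n-1},az,a/z;q)_k}{(q;q)_k}\,
(abq^k,acq^k,adq^k;q)_\infty\,q^k
\end{equation*}
satisfy \eqref{2.4} for $\gamma=n\geq n_0$. We have multiplied the usual ${}_4\phi_3$ by the constant $(ab,ac,ad;q)_\infty$, so that the statement extends by continuity from generic parameters to all of them. The term $k=n$ shows that $p_n$ has degree $n$ in $x$ for $n\geq n_0$.

\begin{theorem}\label{th2.1}
The equations \eqref{2.4} have two solutions $\Psi_\pm(\gamma,z)$ that are meromorphic in $(\gamma,\log z)$ for $\gamma\in\C$, $z\in\Omega$, and have the following property. If $\varepsilon$ is regular, they are finite on $\varepsilon+\Z$, and they are linearly independent there for all $z$ outside a discrete subset of $\Omega$.
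\end{theorem}

The proof splits $p_n$ into two parts, which are separated by the next lemma.

\begin{lemma}\label{le2.2}
Let $z\in\Omega$ and $\varepsilon\in\C$, and let $g_\pm(t)$ be meromorphic at $t=0$. If $z^{\gamma}g_+(q^\gamma)+z^{-\gamma}g_-(q^\gamma)=0$ for $\gamma=\varepsilon+n$ and all large integers $n$, then $g_+=g_-=0$.
\end{lemma}

\begin{proof}
If one of the two functions vanishes identically, so does the other. Otherwise $(g_-/g_+)(q^\gamma)=-z^{2\gamma}$ for large $n$. The quotient of two consecutive values of the left-hand side tends to an integer power of $q$. Hence $z^2\in q^\Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2.1}]
Put $t=q^\gamma$ and expand $L=\sum_{j\geq0}t^jL_j(E)$ near $t=0$. Here $L_0(E)=a^{-1}E+aE^{-1}$. The series
\begin{equation*}
\Phi(\gamma,z)=a^\gamma z^\gamma\sum_{k\geq0}\phi_k(z)t^k,\qquad \phi_0=1,
\end{equation*}
solves $L\Phi=x\Phi$ if
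\begin{equation*}
\bigl(x(z)-x(q^kz)\bigr)\phi_k=\sum_{j=1}^kL_j(azq^{k-j})\,\phi_{k-j},\qquad k\geq1.
\end{equation*}
Let $z$ stay in a compact subset of $\Omega$. Then $q^k|x(z)-x(q^kz)|=(1-q^k)|1-q^kz^2|/|z|$ is bounded away from zero, and $q^kL_j(azq^{k-j})=O(R^j)$ for some $R>0$. Thus $|\phi_k|\leq K\sum_{j=1}^kR^j|\phi_{k-j}|$ for some $K$, and induction gives $|\phi_k|\leq(K+1)^kR^k$. So the series converges for small $t$. Solving the recurrence for $\Phi(\gamma-1,z)$ continues $\Phi$ meromorphically to all $\gamma$. The continuation is holomorphic on regular lattices and at the integers $n\geq n_0$. By Lemma \ref{le2.2}, $\Phi(\gamma,z)$ and $\Phi(\gamma,1/z)$ are independent on each of these sets.

Since $p_n(z)=p_n(1/z)$ solves the same second-order recurrence,
\begin{equation*}
p_n(z)=\fc(z)\Phi(n,z)+\fc(1/z)\Phi(n,1/z),\qquad n\geq n_0,
\end{equation*}
with $\fc$ holomorphic on $\Omega$ and not identically zero. Set
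\begin{equation*}
\Psi_\pm(\gamma,z)=\fc(z^{\pm1})\Phi(\gamma,z^{\pm1}).
\end{equation*}
Then $(B-\Lambda_\gamma)\Psi_\pm=a^\gamma z^{\pm\gamma}g_\pm(t,z)$, with $g_\pm$ meromorphic at $t=0$. The sum of these two expressions vanishes for $\gamma=n\geq n_0$, because $Bp_n=\Lambda_np_n$. By Lemma \ref{le2.2}, each of them vanishes identically. Finally, $\Psi_+$ and $\Psi_-$ are independent whenever $\fc(z)\fc(1/z)\neq0$.
\end{proof}

\section{A bispectral Darboux step}\label{se3}

Choose $\sigma$ with $q^{2\sigma}=abcd/q$, and put
\begin{equation*}
s=\gamma+\sigma,\qquad \kappa=q^\sigma,\qquad w=q^s,\qquad
\lambda=w+w^{-1},\qquad \eta=w-w^{-1}.
\end{equation*}
From now on we use $s$ in place of $\gamma$. A function of $s$ is called \emph{rational} if it is a rational function of $w$. The Laurent polynomials in $w$ that are even in $s$ form the ring $\cK=\C[\lambda]$.

\begin{definition}\label{de3.1}
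An even operator is an operator
\begin{equation*}
M=M_1(s)E+M_0(s)+M_1(-s)E^{-1},
\end{equation*}
where $M_1\neq0$ and $M_0$ are rational and $M_0$ is even. A seed of $M$ at $\xi\in\C$ is a nonzero even meromorphic function $\psi$ such that $M[\psi]=\xi\psi$ and $\psi(s+1)/\psi(s)$ is rational.
\end{definition}

Given such a seed, let $V(s)=M_1(s)\psi(s+1)/\psi(s)$. This function is rational, and
\begin{equation}\label{3.1}
\psi^{-1}M\psi=\xi+V(s)(E-1)+V(-s)(E^{-1}-1).
\end{equation}
Define
\begin{equation}\label{3.2}
Q=\eta^{-1}\bigl(E^{1/2}-E^{-1/2}\bigr)\psi^{-1},\qquad
P=\psi\bigl(V(s)E^{1/2}-V(-s)E^{-1/2}\bigr)\eta.
\end{equation}
Multiplying out, we find that for any function $\theta(s)$
\begin{equation}\label{3.3}
\psi^{-1}P\theta Q\psi=\theta(s+\hf)V(s)(E-1)+\theta(s-\hf)V(-s)(E^{-1}-1).
\end{equation}
The case $\theta=1$ gives $M=\xi+PQ$. The \emph{Darboux transform} of $M$ is
\begin{equation*}
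\hat M=\xi+QP,
\end{equation*}
and it satisfies $\hat MQ=QM$. It is again an even operator, because $\psi$ cancels in $QP$, and both $P$ and $Q$ commute with the reflection $s\mapsto-s$.

Let $\cV$ be a vector space of meromorphic solutions $\Psi(s,z)$ of $M\Psi=x\Psi$. Then $Q\cV$ consists of solutions of $\hat M\hat\Psi=x\hat\Psi$. We denote by $\cA(\cV)$ the set of those $\theta\in\cK$ for which there is a $q$-difference operator $B_\theta$ with
\begin{equation*}
B_\theta\Psi=\theta\Psi\qquad\text{for all }\Psi\in\cV.
\end{equation*}

\begin{theorem}\label{th3.2}
If $\cA(\cV)$ contains a nonzero ideal of $\cK$, then so does $\cA(Q\cV)$.
\end{theorem}

We need two lemmas. The first is the polarized form of \eqref{1.4}.

\begin{lemma}\label{le3.3}
For functions $f(s)$ and $r(s)$, put $T=f(rM+Mr)f$ and
\begin{equation}\label{3.4}
\theta(s)=f(s-\hf)f(s+\hf)\bigl(r(s-\hf)+r(s+\hf)\bigr).
\end{equation}
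Then $P\theta Q=T-g$, where $g$ is the function $T[\psi]/\psi$.
\end{lemma}

\begin{proof}
The coefficient of $E^{\pm1}$ in $T$ is $\theta(s\pm\hf)$ times the corresponding coefficient in $M$. By \eqref{3.1} and \eqref{3.3}, the same holds for $P\theta Q$. So $T-P\theta Q$ is multiplication by a function. Applying it to $\psi$, which $Q$ annihilates, identifies this function.
\end{proof}

The second lemma cancels $P$. Here and below we use that operators in $s$ commute with operators in $z$.

\begin{lemma}\label{le3.4}
Let $\Psi\in\cV$ and $\theta\in\cK$. Suppose that $P\theta Q\Psi=N\Psi$ for a $q$-difference operator $N$. Then $\hat\Psi=Q\Psi$ satisfies
\begin{equation*}
\hat B\hat\Psi=\theta\hat\Psi,\qquad\text{where }\hat B=N\circ(x-\xi)^{-1}.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $\hat\Psi\neq0$. Let $U=\theta\hat\Psi-\hat B\hat\Psi$. Then $PU=N\Psi-\hat B(x-\xi)\Psi=0$, and so $\hat MU=\xi U$.

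Choose $n$ so that $\hat B$ involves only the shifts $D_z^j$ with $|j|\leq n$, and write
\begin{equation*}
\Pi(y)=\prod_{|j|\leq n}\bigl(y-x(q^jz)\bigr)=\sum_{i,k}c_{ik}\,y^ix^k,\qquad c_{ik}\in\C.
\end{equation*}
This is possible because the product is a Laurent polynomial in $z$ that is invariant under $z\mapsto1/z$. The operator $\Pi(\hat M)$ annihilates each $\hat\Psi(s,q^jz)$ with $|j|\leq n$, hence also $\hat B\hat\Psi$. Therefore
\begin{equation}\label{3.5}
\Pi(\xi)U=\Pi(\hat M)U=\Pi(\hat M)\theta\hat\Psi=Y\hat\Psi,\qquad
Y=\sum_{i,k}c_{ik}\hat M^i\theta\hat M^k.
\end{equation}
It follows that the operator $(\hat M-\xi)Y$, which does not depend on $z$, annihilates $\hat\Psi$.

As $z$ varies, $\hat\Psi$ supplies eigenfunctions of $\hat M$ with infinitely many different eigenvalues. These are linearly independent over the field of $1$-periodic meromorphic functions, whereas the kernel of a nonzero difference operator has finite dimension over that field. Thus $(\hat M-\xi)Y=0$. Looking at the highest shift gives $Y=0$, and then $U=0$ by \eqref{3.5}.
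\end{proof}

\begin{proof}[Proof of Theorem \ref{th3.2}]
Let $f_0\cK\subset\cA(\cV)$ with $f_0\neq0$. Choose a nonzero $\delta\in\cK$ such that $\delta V$ is a Laurent polynomial; the product of the denominator of $V$ with its reflection will do. Put $M'=\psi^{-1}M\psi$. By \eqref{3.1}, the operator $\delta M'$ has Laurent polynomial coefficients and commutes with the reflection. So it maps $\cK$ into $\cK$.

Apply Lemma \ref{le3.3} with $f=f_0\delta$ and any $r\in\cK$. Then
\begin{equation*}
g=f_0\bigl(r\,\delta M'[f]+\delta M'[rf]\bigr)\in f_0\cK.
\end{equation*}
Thus $f$, $fr$ and $g$ all belong to $\cA(\cV)$, and for every $\Psi\in\cV$
\begin{equation}\label{3.6}
P\theta Q\Psi=(frMf+fMfr-g)\Psi=(B_f\,x\,B_{fr}+B_{fr}\,x\,B_f-B_g)\Psi.
\end{equation}
By Lemma \ref{le3.4}, the function $\theta$ in \eqref{3.4} belongs to $\cA(Q\cV)$.

The map $r\mapsto r(s-\hf)+r(s+\hf)$ multiplies $w^n+w^{-n}$ by $q^{n/2}+q^{-n/2}$, so it maps $\cK$ onto $\cK$. Hence these functions $\theta$ fill the ideal generated by $f(s-\hf)f(s+\hf)$, which is a nonzero element of $\cK$.
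\end{proof}

\section{Computing the seeds by conjugation}\label{se4}

For nonzero numbers $u=(u_0,u_1,u_2,u_3)$ and $e$ with $u_0u_1u_2u_3=qe^2$, consider the even operator
\begin{equation}\label{4.1}
\begin{gathered}
L(u;e)=A(s)(E-1)+A(-s)(E^{-1}-1)+x(e),\\
A(s)=\frac{\prod_{i=0}^3(1-u_iw)}{e(1-w^2)(1-qw^2)}.
\end{gathered}
\end{equation}
Substituting $w=\kappa q^\gamma$ and comparing with \eqref{2.3}, we see that
\begin{equation}\label{4.2}
L_{a,b,c,d}=L(\kappa,\,ab/\kappa,\,ac/\kappa,\,ad/\kappa;\,a).
\end{equation}
With these values of $u_i$, the number $\varepsilon$ is regular exactly when
\begin{equation}\label{4.3}
w^2\notin q^\Z\quad\text{and}\quad w\notin u_i^{\pm1}q^\Z\quad(0\leq i\leq3)
\end{equation}
on the lattice $\Gamma=\varepsilon+\sigma+\Z$.

\begin{proposition}\label{pr4.1}
For each $\xi\in X$ there is a two-dimensional complex vector space $W_\xi$ whose nonzero elements are seeds of $L$ at $\xi$. If $\varepsilon$ is regular, these functions are finite on $\Gamma$, and their restrictions give all the solutions of $L[\psi]=\xi\psi$ on $\Gamma$.
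\end{proposition}

We shall obtain $W_\xi$ from polynomial eigenfunctions of two conjugates of $L$. Degrees in $\cK$ are taken with respect to $\lambda$.

\begin{lemma}\label{le4.2}
The operator $L(u;e)$ maps $\cK$ into itself without raising degrees. For each $n\geq0$, it has a nonzero eigenfunction in $\cK$ of degree at most $n$ with eigenvalue $x(eq^n)$.
\end{lemma}

\begin{proof}
For $f\in\cK$, the Laurent polynomial $f(s+1)-f(s)$ vanishes where $qw^2=1$. So $A(s)(f(s+1)-f(s))=F(w)/\eta$ with $F$ a Laurent polynomial, and
\begin{equation*}
L(u;e)[f]=x(e)f+\frac{F(w)-F(1/w)}{w-1/w}\in\cK.
\end{equation*}
As $w\to0$, the operator tends to $e^{-1}E+eE^{-1}$. It therefore sends $\lambda^n$ to $x(eq^n)\lambda^n$ plus terms of lower degree. The diagonal entries of a triangular matrix are eigenvalues, which proves the lemma.
\end{proof}

\begin{lemma}\label{le4.3}
For $i\neq j$, let
\begin{equation*}
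G_{ij}(s)=\frac{(u_iw,\,u_i/w;q)_\infty}{(qw/u_j,\,q/(u_jw);q)_\infty}.
\end{equation*}
This function is even, $G_{ij}(s+1)/G_{ij}(s)$ is rational, and
\begin{equation*}
G_{ij}^{-1}L(u;e)\,G_{ij}=L(\tilde u;\tilde e),\qquad \tilde e=\frac{qe}{u_iu_j},
\end{equation*}
where $\tilde u$ is obtained from $u$ by replacing $u_i,u_j$ with $q/u_i,q/u_j$.
\end{lemma}

\begin{proof}
Evenness is clear. Let $\tilde A$ be the coefficient of $E$ in $L(\tilde u;\tilde e)$. From the definition,
\begin{equation*}
\frac{G_{ij}(s+1)}{G_{ij}(s)}
=\frac{u_iu_j}{q}\,\frac{(1-qw/u_i)(1-qw/u_j)}{(1-u_iw)(1-u_jw)}
=\frac{\tilde A(s)}{A(s)}.
\end{equation*}
So the coefficients of $E$ agree, and by reflection so do those of $E^{-1}$. If $i',j'$ are the two remaining indices, then $u_{i'}u_{j'}=e\tilde e$ and
\begin{equation*}
\tilde A(s)-A(s)=\Bigl(\frac1{\tilde e}-\frac1e\Bigr)\frac{(1-u_{i'}w)(1-u_{j'}w)}{1-w^2}.
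\end{equation*}
The sum of this function and its reflection is $(1/\tilde e-1/e)(1-e\tilde e)=x(\tilde e)-x(e)$. Hence the diagonal coefficients agree as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr4.1}]
Let $\xi=x(eq^k)$ as in \eqref{1.2} and \eqref{1.3}. The operator \eqref{4.2} is symmetric in $b,c,d$. By Lemma \ref{le4.3}, conjugation by $G_{23}$, $G_{13}$ or $G_{12}$ exchanges $a$ with $b$, $c$ or $d$, respectively. Taking for $G$ one of these three functions or $1$, we can therefore put $e$ in the first position and $e'$ in the last. Then
\begin{equation*}
G^{-1}LG=L(u;e),\qquad u_0u_3=ee'=q^{\alpha+l}.
\end{equation*}
By Lemma \ref{le4.2}, this operator has a nonzero eigenfunction $\pi_1\in\cK$ with eigenvalue $\xi$.

For this $u$, the infinite products in $G_{03}$ cancel down to $G_{03}=1/\Delta$, where
\begin{equation*}
\Delta=(qw/u_3,\,q/(u_3w);q)_{\alpha+l-1}\in\cK,\qquad\deg\Delta=\alpha+l-1.
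\end{equation*}
Conjugation by $G_{03}$ turns $L(u;e)$ into $L(\tilde u;q/e')$. By Lemma \ref{le4.2}, the latter has a nonzero eigenfunction $\pi_2\in\cK$ of degree at most $\alpha-1-k$, with eigenvalue $x(q^{\alpha-k}/e')=x(q^{-k}/e)=\xi$. Put
\begin{equation}\label{4.4}
W_\xi=\frac{G}{\Delta}\,\Span\{\Delta\pi_1,\ \pi_2\}.
\end{equation}
The two polynomials are independent, since $\deg\pi_2<\deg\Delta$, and every nonzero element of $W_\xi$ is a seed.

If $\varepsilon$ is regular, \eqref{4.3} shows that $G/\Delta$ has neither zeros nor poles on $\Gamma$. Since $\lambda$ takes infinitely many values on $\Gamma$, restriction is injective on $W_\xi$. Its image is then the whole two-dimensional space of solutions.
\end{proof}

\section{Bispectrality after adding bound states}\label{se5}

\subsection{Chains of Darboux steps}
To iterate the construction of Section \ref{se3}, we must check that it carries seeds to seeds.

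\begin{lemma}\label{le5.1}
In the notation of Section \ref{se3}, let $\chi$ be a seed of $M$ at $\xi'\neq\xi$. Then $Q[\chi]$ is a seed of $\hat M$ at $\xi'$.
\end{lemma}

\begin{proof}
The function $Q[\chi]$ is even and satisfies the eigenvalue equation. It is nonzero because $PQ[\chi]=(\xi'-\xi)\chi$. By \eqref{3.2} it is a rational multiple of $(\chi/\psi)(s-\hf)$, so the quotient of its values at $s+1$ and $s$ is rational.
\end{proof}

Let $\xi_1,\dots,\xi_m$ be distinct points of $X$, and put $L^{(0)}=L$. For $k=1,\dots,m$ in turn, choose any nonzero function
\begin{equation}\label{5.1}
\psi_k\in Q_{k-1}\cdots Q_1W_{\xi_k}.
\end{equation}
By Proposition \ref{pr4.1} and Lemma \ref{le5.1}, it is a seed of $L^{(k-1)}$ at $\xi_k$. So \eqref{3.2} defines operators $P_k$ and $Q_k$, and we have
\begin{equation}\label{5.2}
L^{(k-1)}=\xi_k+P_kQ_k,\qquad L^{(k)}:=\xi_k+Q_kP_k.
\end{equation}
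The choice of the line spanned by $\psi_k$ is the free parameter of the $k$th bound state.

A Darboux transformation of a doubly infinite tridiagonal \emph{matrix} at $\xi$ consists in writing it as $\xi+\mathbf{P}\mathbf{Q}$, with bidiagonal factors, and passing to $\xi+\mathbf{Q}\mathbf{P}$. We call two matrices \emph{equivalent} if they are conjugate by the product of an invertible diagonal matrix and a shift. Equivalence preserves \eqref{1.1}: the operator $B$ is unchanged, and $\theta$ is shifted.

\subsection{The theorem of Haine and Iliev}
Part (i) below treats $\gamma$ as a complex variable, and part (ii) is the statement for matrices.

\begin{theorem}\label{th5.2}
Let $\xi_1,\dots,\xi_m$ be distinct points of the set $X$ defined by \eqref{1.2} and \eqref{1.3}.
\begin{itemize}
\item[(i)] For any choice of the seeds \eqref{5.1}, put $\hat L=L^{(m)}$ and $\hat\Psi_\pm=Q_m\cdots Q_1\Psi_\pm$. For every $\theta$ in some nonzero ideal of $\cK$, there is a $q$-difference operator $\hat B_\theta$ such that
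\begin{equation}\label{5.3}
\hat L\hat\Psi_\pm=(z+z^{-1})\hat\Psi_\pm,\qquad
\hat B_\theta\hat\Psi_\pm=\theta\,\hat\Psi_\pm.
\end{equation}
\item[(ii)] Let $\varepsilon$ be regular. Every matrix obtained from the associated Askey-Wilson matrix by successive Darboux transformations at $\xi_1,\dots,\xi_m$ is equivalent to the restriction of such an $\hat L$ to $\Gamma+m/2$. On this lattice $\hat\Psi_+$ and $\hat\Psi_-$ are finite, and they are linearly independent for all $z$ outside a discrete subset of $\Omega$. In particular, the matrix solves \eqref{1.1} with a two-dimensional space of common eigenfunctions.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\cV=\Span\{\Psi_+,\Psi_-\}$. Since $\Lambda_\gamma=\kappa\lambda-1-\kappa^2$, Theorem \ref{th2.1} shows that
\begin{equation}\label{5.4}
B_\lambda=\kappa^{-1}(B+1+\kappa^2)
\end{equation}
acts on $\cV$ as multiplication by $\lambda$. Taking polynomials in $B_\lambda$ gives $\cA(\cV)=\cK$. Now apply Theorem \ref{th3.2} $m$ times.

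(ii) Put $\Gamma_k=\Gamma+k/2$. We show by induction on $k$ that, for suitable seeds, the following two statements hold.
\begin{itemize}
\item[(a)] The restriction of $L^{(k)}$ to $\Gamma_k$ has finite entries and nonzero off-diagonal entries, and it is equivalent to the $k$th matrix of the given chain.
\item[(b)] For $j>k$, the space $Q_k\cdots Q_1W_{\xi_j}$ consists of functions finite on $\Gamma_k$, and it restricts onto the $\xi_j$-eigenspace of $L^{(k)}$ there.
\end{itemize}
For $k=0$ this is Proposition \ref{pr4.1}.

Assume both statements for $k-1$. Up to equivalence, the next step of the chain is given by a factorization $L^{(k-1)}-\xi_k=\mathbf{P}\mathbf{Q}$ on $\Gamma_{k-1}$. The off-diagonal entries of the product are nonzero, so all entries on the two diagonals of $\mathbf{Q}$ are nonzero. The kernel of $\mathbf{Q}$ is therefore spanned by a nowhere vanishing eigenvector. By (b), this vector is the restriction of a seed $\psi_k$ as in \eqref{5.1}.

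By \eqref{4.3}, $\eta$ has no zeros on $\Gamma_k$. Hence $P_k$ and $Q_k$ restrict to bidiagonal matrices between the two lattices, with finite nonzero entries. The matrices $\mathbf{Q}$ and $Q_k$ have the same kernel, so $\mathbf{Q}=SQ_k$, where $S$ is the product of an invertible diagonal matrix and a shift. Then $\mathbf{P}=P_kS^{-1}$ and $\mathbf{Q}\mathbf{P}=SQ_kP_kS^{-1}$, which proves (a). By \eqref{5.2}, $Q_k$ is injective on every eigenspace whose eigenvalue differs from $\xi_k$. All eigenspaces have dimension two, so (b) follows.

The same injectivity preserves the independence of $\Psi_+$ and $\Psi_-$ at each step, since $x(z)\neq\xi_k$ for $z\in\Omega$. It remains to restrict \eqref{5.3} to $\Gamma_m$, with any nonconstant $\theta$ in the ideal.
\end{proof}

\begin{remark}\label{re5.3}
The proof of (i) uses nothing about $\Psi_\pm$ except \eqref{2.4}. The same operators $\hat B_\theta$ therefore serve for the Darboux transform of every meromorphic solution of \eqref{2.4}, including the functions $R_\gamma$ and $S_\gamma$ of \cite{HI}. They are computed recursively from \eqref{3.6} and Lemma \ref{le3.4}.
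\end{remark}

\section{An example with one bound state and an operator of order four}\label{se6}

Take $a=q^{3/2}$, $d=q^{1/2}$ and $\xi=q^{1/2}+q^{-1/2}$, with $b$ and $c$ arbitrary. This is the $q$-analogue of the Krall-Jacobi case studied in \cite[Section 7]{HI}. The general method of that paper gives an operator of order twelve. One of order four is found there by a separate construction, and its existence is explained in \cite{I}. We obtain it here from Lemmas \ref{le3.3} and \ref{le3.4}.

We have $\alpha=l=1$ and $k=0$, so \eqref{4.4} reads $W_\xi=H\,\Span\{1,\lambda\}$ with $H=G/\Delta$. The operator $L'=H^{-1}LH$ is of the form \eqref{4.1}. Take the seed $\psi=H\tau$, where $\tau=\lambda-\lambda_0$ and $\lambda_0\in\C$ is the free parameter. In Lemma \ref{le3.3}, choose
\begin{equation*}
f=1,\qquad r=\lambda^2-(q+q^{-1})\lambda_0\lambda.
\end{equation*}
Then $g=\xi r+L'[r\tau]/\tau$.

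We claim that $\tau$ divides $L'[r\tau]$ in $\cK$. Suppose first that $\lambda_0=\lambda(s_0)$, where the coefficients of $L'$ are finite at $s_0$. Since $\lambda(s_0+1)+\lambda(s_0-1)=(q+q^{-1})\lambda_0$, we have $r(s_0+1)=r(s_0-1)$. Together with $\tau(s_0)=0$, this gives
\begin{equation*}
L'[r\tau](s_0)=r(s_0+1)\,L'[\tau](s_0)=r(s_0+1)\,\xi\,\tau(s_0)=0.
\end{equation*}
The value of $L'[r\tau]$ at $\lambda=\lambda_0$ is a polynomial in $\lambda_0$, so it vanishes for every $\lambda_0$. This proves the claim.

By Lemma \ref{le4.2}, $g$ is thus a polynomial in $\lambda$ of degree at most two. Regard $r$ and $g$ as polynomials in $\lambda$, and let $B_\lambda$ be as in \eqref{5.4}. Lemma \ref{le3.4} shows that the operator
\begin{equation*}
\hat B=\bigl(x\,r(B_\lambda)+r(B_\lambda)\,x-g(B_\lambda)\bigr)\circ(x-\xi)^{-1},
\end{equation*}
which involves only $D_z^{-2},\dots,D_z^{2}$, satisfies
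\begin{equation*}
\hat B\hat\Psi_\pm=\bigl((q+q^{-1})(\lambda^2-\xi\lambda_0\lambda-2)+4\bigr)\hat\Psi_\pm.
\end{equation*}

\begin{thebibliography}{GKKM}

\bibitem[AW]{AW} R.~Askey and J.~Wilson, \emph{Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials}, Mem. Amer. Math. Soc. \textbf{54} (1985), no.~319.

\bibitem[BHY]{BHY} B.~Bakalov, E.~Horozov and M.~Yakimov, \emph{General methods for constructing bispectral operators}, Phys. Lett. A \textbf{222} (1996), 59--66.

\bibitem[Bo]{Bo} S.~Bochner, \emph{\"Uber Sturm-Liouvillesche Polynomsysteme}, Math. Z. \textbf{29} (1929), 730--736.

\bibitem[CS]{CS} K.~Castillo and B.~Shapiro, \emph{The solution of the Bochner--Krall problem}, preprint (2026), arXiv:2611.11742.

\bibitem[DK]{DK} J.F.~van Diejen and A.N.~Kirillov, \emph{Elementary Askey-Wilson functions}, preprint (2026), arXiv:2609.37390.

\bibitem[DG]{DG} J.J.~Duistermaat and F.A.~Gr\"unbaum, \emph{Differential equations in the spectral parameter}, Comm. Math. Phys. \textbf{103} (1986), 177--240.

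\bibitem[GKKM]{GKKM} D.~G\'omez-Ullate, A.~Kasman, A.B.J.~Kuijlaars and R.~Milson, \emph{Recurrence relations for exceptional Hermite polynomials}, J. Approx. Theory \textbf{204} (2016), 1--16.

\bibitem[GH1]{GH1} F.A.~Gr\"unbaum and L.~Haine, \emph{The $q$-version of a theorem of Bochner}, J. Comput. Appl. Math. \textbf{68} (1996), 103--114.

\bibitem[GH2]{GH2} F.A.~Gr\"unbaum and L.~Haine, \emph{Some functions that generalize the Askey-Wilson polynomials}, Comm. Math. Phys. \textbf{184} (1997), 173--202.

\bibitem[GHH]{GHH} F.A.~Gr\"unbaum, L.~Haine and E.~Horozov, \emph{Some functions that generalize the Krall-Laguerre polynomials}, J. Comput. Appl. Math. \textbf{106} (1999), 271--297.

\bibitem[GY]{GY} F.A.~Gr\"unbaum and M.~Yakimov, \emph{Discrete bispectral Darboux transformations from Jacobi operators}, Pacific J. Math. \textbf{204} (2002), 395--431.

\bibitem[HI]{HI} L.~Haine and P.~Iliev, \emph{Askey-Wilson type functions with bound states}, Ramanujan J. \textbf{11} (2006), 285--329; arXiv:math/0203136.

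\bibitem[I]{I} P.~Iliev, \emph{Bispectral extensions of the Askey-Wilson polynomials}, J. Funct. Anal. \textbf{266} (2014), 2294--2318; arXiv:1212.0137.

\bibitem[IR]{IR} M.E.H.~Ismail and M.~Rahman, \emph{The associated Askey-Wilson polynomials}, Trans. Amer. Math. Soc. \textbf{328} (1991), 201--237.

\bibitem[KR]{KR} A.~Kasman and M.~Rothstein, \emph{Bispectral Darboux transformations: the generalized Airy case}, Phys. D \textbf{102} (1997), 159--176.

\bibitem[KLS]{KLS} R.~Koekoek, P.A.~Lesky and R.F.~Swarttouw, \emph{Hypergeometric orthogonal polynomials and their $q$-analogues}, Springer, Berlin, 2010.

\bibitem[KS]{KS} E.~Koelink and J.V.~Stokman, \emph{The Askey-Wilson function transform}, Internat. Math. Res. Notices (2001), no.~22, 1203--1227.

\bibitem[Kr]{Kr} H.L.~Krall, \emph{Certain differential equations for Tchebycheff polynomials}, Duke Math. J. \textbf{4} (1938), 705--718.

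\bibitem[O]{O} S.~Odake, \emph{Recurrence relations of the multi-indexed orthogonal polynomials: III}, J. Math. Phys. \textbf{57} (2016), 023514; arXiv:1509.08213.

\bibitem[OS]{OS} S.~Odake and R.~Sasaki, \emph{Multi-indexed Wilson and Askey-Wilson polynomials}, J. Phys. A \textbf{46} (2013), 045204.

\bibitem[Re]{Re} M.~Reach, \emph{Generating difference equations with the Darboux transformation}, Comm. Math. Phys. \textbf{119} (1988), 385--402.

\bibitem[Ru]{Ru} S.N.M.~Ruijsenaars, \emph{Parameter shifts, $D_4$ symmetry and joint eigenfunctions for commuting Askey-Wilson-type difference operators}, J. Phys. A \textbf{37} (2004), 481--495.

\end{thebibliography}

\end{document}
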